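# Unconditionally Stable Superspaces for Branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The extended superspace algebras on which brane actions become strictly invariant have been proposed as stable, in a partial sense that admits only Lorentz covariant perturbations with a prescribed index structure. We show that stability can be achieved with no restriction on the perturbations. Green's algebra in ten dimensions, a 450-dimensional membrane algebra in eleven, and the free three-step nilpotent algebra on any $n\geq4$ supercharges are each isomorphic to every Lie superalgebra close enough to them. For $N=1$ and $D=10,11$ they are the only stable covariant extensions of at most three steps that the supercharges generate. The membrane algebra proposed originally has four steps, and is unstable even in the partial sense.

## 1 Introduction

Structure constants are known only as well as the measurements that fix them. An algebra whose isomorphism class survives every small change of these numbers is therefore a safer foundation for a theory than one that needs them tuned. Such algebras are called *stable*, or *rigid*. Their theory goes back to Gerstenhaber [1] and to Nijenhuis and Richardson [2], and was adapted to superalgebras by Binegar [3]. Its use as a guide to physics is discussed by Vilela Mendes [4].

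Branes supply a natural test of this idea. Their Wess–Zumino (WZ) terms are supersymmetric only up to total derivatives, a defect that disappears when superspace is enlarged. Siegel [5] showed this for the superstring, using an algebra of Green [6]. Bergshoeff and Sezgin [7] treated $p$-branes, and the resulting algebras $\tilde\Sigma_p$ were rederived in [8] as towers of central extensions. Chryssomalakos [9] then argued that these towers stabilize supersymmetry. His conclusion, inferred from earlier cohomological results, is that $\tilde\Sigma_p$ is stable under deformations involving generators with $p$ Lorentz indices.

Later work left open whether any such algebra is stable without qualification. Bandos et al. [10] found that the membrane algebras of D'Auria and Fré [11] lie in a continuous family. Gomis, Kleinschmidt and Palmkvist [12] organized extended superspaces as quotients of a free Lie superalgebra, a description we adopt. Figueroa-O'Farrill [13] proved the rigidity of the $D=11$ Poincaré superalgebra, where the Lorentz generators reduce the problem to covariant deformations. An algebra of supertranslations is nilpotent and allows no such reduction.

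Rigid nilpotent superalgebras do exist: Alvarez and Hernández [14] found low-dimensional examples and a two-step family with one even generator. Free $k$-step nilpotent algebras are known to be rigid *among $k$-step nilpotent ones*. This is due to Barrionuevo and Tirao [15] for Lie algebras and to Zhang and Tang [16] for superalgebras. Both papers also construct deformations that leave that class, when there are even generators.

Our aim is to replace the partial stability of [9] by unconditional stability. We prove four statements.

- **(A)** The algebra $\tilde\Sigma_2$ of the $D=11$ membrane has a non-trivial covariant deformation on the same generators. The conclusion of [9] thus fails in this case.
- **(B)** The preceding member of the same tower is stable under all deformations. So is Green's algebra in $D=10$.
- **(C)** The free three-step nilpotent superalgebra on $n\geq4$ odd generators is stable under all deformations. Every superspace therefore has a stable extension.
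- **(D)** For $N=1$ and $D=10,11$ there are no other stable covariant extensions of at most three steps generated by the supercharges.

Sec. 2 collects the tools. Sec. 3 recalls the brane algebras and proves (A). Sec. 4 proves (B), (C) and (D). Sec. 5 checks that the stable algebras still carry invariant actions, and the epilogue lists what remains open.

## 2 Deformations

Fix a real $\mathbb Z_2$-graded vector space. The Lie superalgebra structures on it form an algebraic set. We call one of them *stable* if all structures in some neighbourhood of it are isomorphic to it. No covariance is required of the neighbours.

A sufficient condition for stability is that the even part of $H^2(\mathfrak g,\mathfrak g)$ vanish [2,3]. Equivalently, every deformation must be trivial to first order in its parameter. This condition is linear and may be checked over $\mathbb C$.

Let $S$ be an odd vector space of dimension $n$, the span of the supercharges. Let $F=F_1\oplus F_2\oplus\cdots$ be the free Lie superalgebra on $F_1=S$, graded by *level*. We write $[\ ,\ ]$ for commutators and anticommutators alike. For $x,y\in S$ we abbreviate $xy=[x,y]$ and $x^2=[x,x]$. In any Lie superalgebra, an odd element $x$ satisfies

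$$[x,x^2]=0,\qquad [x^2,u]=2[x,[x,u]].\tag{1}$$

We have $F_2=\mathrm{Sym}^2S$ and $F_3=(S\otimes \mathrm{Sym}^2S)/\mathrm{Sym}^3S$, so that $\dim F_3=n(n^2-1)/3$. Regard symmetric tensors as polynomials in a basis $x_i$ of $S$. Then, for $q_i\in F_2$,

$$\sum_i[x_i,q_i]=0\ \text{ in }F_3\iff q_i=\frac{\partial c}{\partial x_i}\ \text{ for some cubic }c.\tag{2}$$

The algebras of at most three steps with $S$ as a minimal generating space are

$$\mathfrak m(K,K')=S\oplus F_2/K\oplus F_3/K',\qquad K\subset F_2,\quad [S,K]\subset K'\subset F_3.\tag{3}$$

We put $\mathfrak m(K)=\mathfrak m(K,[S,K])$. This is the truncation at level three of $L=F/(K)$, where $(K)$ is the ideal generated by $K$. The free three-step algebra is $\mathfrak n=\mathfrak m(0)$.

**A test for stability.** Write $\mathfrak m=F/I$, and let $\mathfrak m_\epsilon=\mathfrak m\oplus\epsilon\mathfrak m$, with $\epsilon^2=0$, be a first-order deformation. The inclusion of $S$ extends to a homomorphism $F\to\mathfrak m_\epsilon$, which sends $r\in I$ to $\epsilon\varphi(r)$. The map $\varphi:I\to\mathfrak m$ preserves parity and obeys

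$$\varphi([v,r])=[v,\varphi(r)],\qquad v\in F,\ r\in I.\tag{4}$$

If $\varphi=0$, the homomorphism descends to $\mathfrak m$ and trivializes the deformation. We are free to replace the generators $x$ by $x+\epsilon gx$, with $g\in\mathfrak{gl}(S)$. When $x^2\in I$, this adds $2[x,gx]$ to $\varphi(x^2)$.

**A test for instability.** An isomorphism between two algebras (3) respects their lower central series. It therefore induces an element of $GL(S)$ carrying one pair $(K,K')$ to the other. Scalars fix every pair, so the orbits have dimension at most $n^2-1$. Hence $\mathfrak m(K,K')$ is unstable if $(K,K')$ lies on a manifold of pairs of the form (3), with fixed $\dim K$ and $\dim K'$, whose dimension is at least $n^2$.

## 3 Superspaces

The supertranslation algebra is $[Q_\alpha,Q_\beta]=(C\Gamma^\mu)_{\alpha\beta}P_\mu$. Its left invariant (LI) 1-forms satisfy $d\psi=0$ and $de^\mu=\bar\psi\Gamma^\mu\psi$, where $\bar\psi=\psi^TC$. We take bosonic 1-forms to anticommute among themselves, and fermionic ones to commute with everything. The WZ term of a $p$-brane is a potential for

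$$h=\bar\psi\Gamma_{\mu_1\dots\mu_p}\psi\;e^{\mu_1}\cdots e^{\mu_p}.\tag{5}$$

This form is closed for the values of $(D,p)$ on the brane scan, but has no LI potential on ordinary superspace [17].

Consider the membrane in $D=11$. With the forms suitably rescaled, the first two extensions of [8,9] are

$$dB_{\mu\nu}=\bar\psi\Gamma_{\mu\nu}\psi,\qquad d\eta_\mu=(\Gamma_{\nu\mu}e^\nu+\Gamma^\nu B_{\nu\mu})\psi,\tag{6}$$

where $\eta_\mu$ is an unconstrained vector-spinor. They define the algebra $\tilde\Sigma_1$, with generators $Q_\alpha,P_\mu,Z^{\mu\nu},Z^{\mu\alpha}$ and dimension $(66|384)$.

The last extension, $\tilde\Sigma_2$, adds central generators $Z^{\alpha\beta}$, symmetric in $\alpha,\beta$. Their dual forms satisfy $d\Pi_{\alpha\beta}=\rho_{\alpha\beta}$. All we need to know about the closed form $\rho_{\alpha\beta}$ is that it consists of terms of types $ee$, $Be$ and $\psi\eta$, with none of type $BB$.

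There is, however, a covariant cocycle that does contain $BB$. Put $\chi=\Gamma^\mu\eta_\mu$. From (6),

$$d\chi=-(10\,\Gamma_\rho e^\rho+\Gamma_{\rho\sigma}B^{\rho\sigma})\psi.$$

The bilinears in $\psi$ of rank 0, 3 and 4 vanish, so

$$\bar\psi\Gamma_{\mu\nu}\Gamma_\rho\psi\,e^\rho=d(e_\mu e_\nu),\qquad \bar\psi\Gamma_{\mu\nu}\Gamma_{\rho\sigma}\psi\,B^{\rho\sigma}=2\,d(B_{\mu\sigma}B_\nu{}^\sigma).$$

It follows that

$$\tau_{\mu\nu}=B_{\mu\sigma}B_\nu{}^\sigma+5\,e_\mu e_\nu+\tfrac12\bar\psi\Gamma_{\mu\nu}\chi$$

is closed. The equation

$$d\Pi_{\alpha\beta}=\rho_{\alpha\beta}+t\,(C\Gamma^{\mu\nu})_{\alpha\beta}\,\tau_{\mu\nu}\tag{7}$$

therefore defines a Lie superalgebra for every real $t$.

At $t=0$ the generators $Z^{\mu\nu}$ and $Z^{\alpha\beta}$ span an abelian subalgebra of codimension 11 in the even part. Suppose that such a subalgebra existed for some $t\neq0$. It would meet the 55-dimensional span of the $Z^{\mu\nu}$ in at least 44 dimensions. By (7), two elements of that span commute exactly when the corresponding matrices in $\mathfrak{so}(1,10)$ do. But commutative subalgebras of $\mathfrak{so}(11,\mathbb C)$ have dimension at most 11 [18]. We conclude:

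**(A)** *For every $t\neq0$, the algebra (7) is not isomorphic to $\tilde\Sigma_2$. This deformation is Lorentz covariant, introduces no new generator and preserves length dimensions.*

For later use, note that the brackets $[Q_\alpha,Z^{\mu\nu}]$ already span all the $Z^{\mu\alpha}$. Otherwise, by (6), there would be a non-zero $\xi^\mu$ with $\xi^\mu\Gamma^\nu=\xi^\nu\Gamma^\mu$ for all $\mu,\nu$. For distinct indices, $\xi^\mu\Gamma^\nu\Gamma^\rho$ would then be symmetric in $\mu,\nu$ and antisymmetric in $\nu,\rho$. It would therefore vanish, and so would $\xi$.

## 4 Extensions

### 4.1 Pure spinors

For $N=1$ we have

$$F_2=\mathbf{10}\oplus\mathbf{126}\quad(D=10),\qquad F_2=\mathbf{11}\oplus\mathbf{55}\oplus\mathbf{462}\quad(D=11).$$

In this subsection $K$ is the last summand, spanned by the five-form charges. We write $\mathfrak m_{10}$ and $\mathfrak m_{11}$ for the corresponding algebras $\mathfrak m(K)$, and work over $\mathbb C$.

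In both cases $S$ is a half-spin representation of $\mathfrak{so}(W)$, with $W=\mathbb C^{10}$ for $D=10$ and $W=\mathbb C^{12}$ for $D=11$. The subspace $K$ is $\mathfrak{so}(W)$-invariant, and $L_2$ is $W$ or $\Lambda^2W=\mathfrak{so}(W)$ respectively.

A spinor $x\neq0$ is *pure* if its Clifford annihilator $A_x\subset W$ is maximal isotropic. Pure spinors form the cone over a homogeneous projective variety $X$, of dimension 10 or 15. They span $S$, and their squares span $K$. The algebra $L$ is thus the familiar Koszul dual of the pure spinor constraint [19], and

$$[x,[x,u]]=0\qquad(x\text{ pure},\ u\in L).\tag{8}$$

We first identify $L_3$. By Kostant's theorem, the ideal of a highest weight orbit is generated by quadrics [20]. Hence $\mathrm{Sym}^3S\cap(S\otimes K)$ is the span of the cubes of pure spinors, an irreducible module of dimension 672 or 4224. The image of $\mathrm{Sym}^3S$ in $S\otimes L_2$ then has dimension $816-672=144$ or $5984-4224=1760$. Since

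$$\mathbf{16}\otimes\mathbf{10}=\overline{\mathbf{16}}\oplus\mathbf{144},\qquad \mathbf{32}\otimes\mathbf{66}=\mathbf{32}\oplus\mathbf{352}\oplus\mathbf{1728},$$

the quotient $L_3$ is $\overline{\mathbf{16}}$ or $\mathbf{352}$.

Up to normalization, the bracket of $x\in S$ with $\ell\in L_2$ is $\Gamma(\ell)x$ for $D=10$. For $D=11$ it is the gamma-traceless part of the vector-spinor $w\mapsto\Gamma(\ell w)x$.

So $\mathfrak m_{10}$ is Green's algebra, of dimension $(10|32)$. The algebra $\tilde\Sigma_1$ of (6) is generated by the $Q_\alpha$ and has no five-form charge. It is therefore a quotient of $\mathfrak m_{11}$, and since the dimensions agree, $\mathfrak m_{11}=\tilde\Sigma_1$.

We need four facts. In them $x$ is pure and $T_x\subset S$ is the tangent space to the cone at $x$. Writing $A=A_x$, choose an isotropic splitting $W=A\oplus A^*$, so that

$$\mathfrak{so}(W)=\Lambda^2A\oplus\mathbb C\ell_0\oplus\mathfrak{sl}(A)\oplus\Lambda^2A^*.$$

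The annihilator of $x$ is $\Lambda^2A\oplus\mathfrak{sl}(A)$, while $\ell_0x$ is a non-zero multiple of $x$.

**(i)** *The map $[x,\cdot]:S\to L_2$ has kernel $T_x$. Its image $[x,S]$ is $A$ for $D=10$ and $\Lambda^2A\oplus\mathbb C\ell_0$ for $D=11$.*

The bracket is the spinor bilinear, so its image is the orthogonal complement of the Clifford annihilator of $x$ in $L_2$. This gives the stated images, of dimensions 5 and 16. The kernel then has dimension 11 or 16, which is the dimension of $T_x$. It contains $T_x$, as one sees by differentiating $[x,x]=0$.

**(ii)** *The map $[x,\cdot]:L_2\to L_3$ has kernel $[x,S]$.*

For $D=10$ this is the definition of $A$. For $D=11$ the kernel contains $[x,S]$, by (8), and is invariant under $\Lambda^2A\oplus\mathfrak{gl}(A)$. If it were larger than $[x,S]$, it would contain $\mathfrak{sl}(A)$ or $\Lambda^2A^*$. In the second case it would also contain $\mathfrak{sl}(A)$, by commuting with $\Lambda^2A$.

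Now take $0\neq\ell\in\mathfrak{sl}(A)$. The vector-spinor $w\mapsto\Gamma(\ell w)x$ is gamma-traceless, because $\ell x=0$. It is non-zero at any $w\in A^*$ with $\ell w\neq0$. So $\ell$ is not in the kernel.

**(iii)** *Let $f:S\to L_2$ be a homogeneous polynomial map of degree $j=1$ or $2$, with $f(x)\in[x,S]$ for all pure $x$. Then $f(x)=[x,g(x)]$ on pure spinors, for some polynomial map $g:S\to S$ homogeneous of degree $j-1$.*

**(iv)** *If $\rho\in\mathfrak{gl}(S)$ satisfies $\rho x\in T_x$ for all pure $x$, then $\rho\in\mathfrak{so}(W)\oplus\mathbb C\,\mathbb 1$.*

Both follow from the kind of argument used for rigid cones in [21]. Let $\mathcal T\subset S\otimes\mathcal O_X$ be the bundle with fibres $T_x$. It fits in the exact sequence

$$0\to\mathcal O(-1)\to\mathcal T\to T_X(-1)\to0.$$

We apply Bott's theorem [22].

- The line bundles $\mathcal O$ and $\mathcal O(-1)$ have no $H^1$.
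- The tangent bundle $T_X$ is irreducible, with dominant weight $(1,1,0,\dots,0)$. Hence $H^0(T_X)=\mathfrak{so}(W)$ and $H^1(T_X)=0$.
- The bundle $T_X(-1)$ has weight $(\frac12,\frac12,-\frac12,\dots,-\frac12)$. Adding the Weyl vector $(\dots,2,1,0)$ gives a weight ending in $\frac12,-\frac12$. This is singular, so all cohomology vanishes.

Thus $H^1(\mathcal T)=H^1(\mathcal T(1))=0$ and $H^0(\mathcal T(1))=\mathfrak{so}(W)\oplus\mathbb C$. The last equality is (iv). For (iii), fact (i) identifies $f$ with a section of $\big((S\otimes\mathcal O)/\mathcal T\big)(j-1)$. Since $H^1(\mathcal T(j-1))=0$, this lifts to a section $g$ of $S\otimes\mathcal O(j-1)$.

We can now apply the stability test. The ideal $I$ is generated by $K$ and $F_4$. By parity, $\varphi$ maps both into $L_2$.

*The quadratic relations.* For pure $x$, (1) and (4) give $[x,\varphi(x^2)]=0$. By (ii) and (iii), $\varphi(x^2)=[x,gx]$ for some $g\in\mathfrak{gl}(S)$. After replacing the generators by $x-\frac12\epsilon gx$, we have $\varphi(K)=0$. Then $\varphi$ descends to $L_{\geq4}$, and it remains to show that $\varphi(L_4)=0$.

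*The quartic relations.* Let $u\in L_3$. For pure $x$, (4) and (8) give $[x,\varphi([x,u])]=0$. By (ii) and (iii), there is $a(u)\in S$ with

$$\varphi([x,u])=[x,a(u)].\tag{9}$$

Both sides are linear in $x$, so (9) holds for all $x\in S$. No non-zero spinor anticommutes with all of $S$, so $a(u)$ is unique and depends linearly on $u$.

For $\ell\in L_2$, define $\rho(\ell)\in\mathfrak{gl}(S)$ by $\rho(\ell)y=a([\ell,y])$. The Jacobi identity and (9) give

$$\varphi([\ell,[x,y]])=[\rho(\ell)x,y]+[x,\rho(\ell)y].\tag{10}$$

Take $y=x$ pure. The left side vanishes, so $\rho(\ell)x\in T_x$ by (i). By (iv), $\rho(\ell)=R(\ell)+\sigma(\ell)\mathbb 1$, with $R(\ell)\in\mathfrak{so}(W)$. Denoting the action of $\mathfrak{so}(W)$ on $L_2$ by a dot, (10) becomes

$$\varphi([\ell,\ell'])=R(\ell)\cdot\ell'+2\sigma(\ell)\,\ell'.$$

This vanishes at $\ell'=\ell$. Taking the invariant scalar product with $\ell$ gives $\sigma(\ell)\langle\ell,\ell\rangle=0$ for all $\ell$, whence $\sigma=0$. Moreover, (8) shows that $[\ell,x]=0$ when $\ell\in[x,S]$. We are left with two conditions:

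$$R(\ell)\cdot\ell=0\ \text{ for all }\ell,\qquad R(\ell)x=0\ \text{ for }x\text{ pure and }\ell\in[x,S].\tag{11}$$

For $D=10$, the first condition says that $\langle R(\ell)\cdot\ell',\ell''\rangle$ is a 3-form on $W$. By the second, $R(\ell)$ preserves $A_x$ whenever $\ell\in A_x$. The 3-form therefore vanishes on every $A_x$. The subspaces $\Lambda^3A_x$ span the irreducible module $\Lambda^3W$, so $R=0$.

For $D=11$, let $\mathfrak h$ be a Cartan subalgebra of $L_2=\mathfrak{so}(12)$. The first condition, applied to its regular elements, gives $R(\mathfrak h)\subset\mathfrak h$. Polarize that condition on $\ell\in\mathfrak h$ and a root vector $E_\alpha$, and take the component along $E_\alpha$. The result is $\alpha(R\ell)=c_\alpha\,\alpha(\ell)$, for a constant $c_\alpha$.

The constants of two roots agree whenever their sum is a root. Since the Dynkin diagram is connected, $R$ acts on $\mathfrak h$ as a scalar $c$. Now $\mathfrak h$ contains the element $\ell_0$ of a highest weight spinor $x$, and $\ell_0\in[x,S]$. The second condition gives $c\,\ell_0x=0$, so $c=0$. Cartan subalgebras span $\mathfrak{so}(12)$, and again $R=0$.

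In both cases $a$ vanishes on $[L_2,S]=L_3$, and (9) gives $\varphi=0$. We conclude:

**(B)** *The even part of $H^2(\mathfrak m,\mathfrak m)$ vanishes for Green's algebra $\mathfrak m_{10}$ and for the membrane algebra $\mathfrak m_{11}=\tilde\Sigma_1$. Both are stable under all deformations.*

### 4.2 The free extension

We turn to $\mathfrak n=F/F_{\geq4}$, for any $n\geq4$. Here first-order deformations do exist, so we work with finite ones.

Let $\mathfrak g$ be a Lie superalgebra structure on the same space, close to that of $\mathfrak n$. The inclusion of $S$ extends to a homomorphism $F\to\mathfrak g$. Its restriction to $F_1\oplus F_2\oplus F_3$ is bijective, since this is an open condition that holds for $\mathfrak n$. We use it to identify $\mathfrak g$ with that space. Brackets of total level at most three are then those of $F$, and the even part of $\mathfrak g$ is $\mathrm{Sym}^2S$.

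For $x,y,z\in S$, define

$$\Phi(x,z;y)=[x,[z,y^2]]\in\mathrm{Sym}^2S,$$

with brackets taken in $\mathfrak g$. If $\Phi=0$, then $F_4$ maps to zero and $\mathfrak g\cong\mathfrak n$. To prove that $\Phi=0$ we may complexify.

By (1), the Jacobi identity for $x^2,z,y^2$ reads

$$[x,\Phi(x,z;y)]-[y,\Phi(y,z;x)]-[z,\Phi(x,x;y)]=0.\tag{12}$$

This is an equation in $F_3$. Let $x,y,z$ be linearly independent and complete them to a basis. By (2), there is a cubic $c$ in $x,y,z$ alone such that

$$\partial_xc=\Phi(x,z;y),\qquad\partial_yc=-\Phi(y,z;x),\qquad\partial_zc=-\Phi(x,x;y).\tag{13}$$

In particular, $\Phi(x,z;y)$ is a combination of the six quadratic monomials in $x,y,z$.

The coefficients of this combination are regular functions on the set of independent triples. The complement of that set has codimension $n-2\geq2$, so the coefficients are polynomials. Now $\Phi$ has degrees $1,2,1$ in $x,y,z$. The coefficients of $x^2$ and $z^2$ would have a negative degree in one variable, and so vanish. The remaining four have total degree two. Imposing $\Phi(x,y;y)=0$, which follows from (1), leaves

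$$\Phi(x,z;y)=\omega(x,z)\,y^2+\beta(z,y)\,xy-\omega(x,y)\,yz-\beta(y,y)\,xz,$$

for two bilinear forms $\omega$ and $\beta$.

The derivatives in (13) act on the monomials, with the coefficients held fixed. The equality $\partial_y\partial_xc=\partial_x\partial_yc$ gives

$$2\omega(x,z)\,y+\beta(z,y)\,x-\omega(x,y)\,z=-2\omega(y,z)\,x-\beta(z,x)\,y+\omega(y,x)\,z.$$

Hence $\omega$ is antisymmetric and $\beta=2\omega$, so that

$$\Phi(x,z;y)=\omega(x,z)\,y^2+2\omega(z,y)\,xy-\omega(x,y)\,yz.\tag{14}$$

Being polynomial, this identity holds for all triples.

Suppose that $\omega\neq0$. Choose $x,y$ with $\omega(x,y)=1$, and $z\neq0$ that is $\omega$-orthogonal to both. Put

$$u=[z,x^2]=-2[x,xz],$$

which is non-zero by (2). Formula (14), together with its polarization in the last argument, gives

$$[x,u]=0,\qquad[y,u]=xz,\qquad[x,[y,xz]]=0,\qquad[x^2,y^2]=2xy.$$

By (1), the first three equations imply

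$$[x^2,u]=0,\qquad[x^2,[y^2,u]]=4[x,[x,[y,xz]]]=0.$$

Therefore $[[x^2,y^2],u]=0$. The fourth equation gives instead

$$[[x^2,y^2],u]=2[x,[y,u]]+2[y,[x,u]]=2[x,xz]=-u.$$

This contradiction shows that $\omega=0$. We conclude:

**(C)** *The free three-step nilpotent Lie superalgebra on $n\geq4$ odd generators is stable under all deformations.*

Any supertranslation algebra generated by its supercharges is a quotient of $\mathfrak n$. The Lorentz algebra acts on $\mathfrak n$ through $\mathfrak{gl}(S)$, and the quotient map is covariant. So (C) supplies a stable extension for every $D$ and $N$ with $n\geq4$, including type IIA and IIB. When $n<4$ one uses several copies of $S$ and maps all but the first to zero.

Some lower bound on $n$ is necessary. For $n=2$, take $\mathfrak{osp}(1|2)\oplus\mathbb R^{0|2}$ with generators $\lambda q_i+\theta_i$, where $q_i$ and $\theta_i$ are bases of the odd parts of the two summands. Its structure constants tend to those of $\mathfrak n$ as $\lambda\to0$.

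The cohomological criterion could not have given (C). For antisymmetric $\omega$, use (14) to define a cochain $\mu$ that lowers the level by two:

$$\mu(x,[z,y^2])=\Phi(x,z;y),\qquad\mu(x^2,y^2)=2\Phi(x,x;y),\qquad\mu(x^2,u)=2[x,\mu(x,u)].$$

Here $u\in F_3$, and all other components vanish. The linearized Jacobi identities of total level four and five reduce to these definitions and to (12). The latter holds, with

$$c=\omega(x,z)\,xy^2+\omega(z,y)\,x^2y-\omega(x,y)\,xyz.$$

The other identities are trivially satisfied. A coboundary of this degree comes from a map $F_3\to S$ and is determined by its values on $S\times F_2$, where $\mu$ vanishes. So every $\omega\neq0$ gives a non-trivial cocycle that does not integrate. This is the phenomenon found for ordinary Lie algebras by Richardson [23].

### 4.3 The complete list

Let $N=1$ and $D=10$ or $11$, so that $n^2=256$ or $1024$. The covariant extensions of at most three steps generated by the supercharges are the algebras (3) with $K,K'$ Lorentz invariant and $K$ not containing the translations. Thus

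$$K\in\{0,\ \mathbf{126}\}\quad(D=10),\qquad K\in\{0,\ \mathbf{55},\ \mathbf{462},\ \mathbf{55}\oplus\mathbf{462}\}\quad(D=11).$$

For the last choice $L_3=0$, by the closing remark of Sec. 3. We apply the instability test in three cases.

*First case: $K'=F_3$.* If $K=0$, the algebra is a contraction of $\mathfrak{osp}(1|n)$ and is unstable. Otherwise $K$ moves freely in a Grassmannian. This has dimension $1260$ for $D=10$ and at least $11\cdot517$ for $D=11$. Both numbers exceed $n^2$.

*Second case: $[S,K]\subsetneq K'\subsetneq F_3$.* Keeping $K$ fixed, $K'$ moves in a Grassmannian of subspaces of $L_3$, of dimension at least $\dim L_3-1$.

- For $K=0$, this bound is $1359$ or $10911$.
- For $K=\mathbf{55}$, it is at least $10912-32\cdot55-1=9151$.
- For $K=\mathbf{462}$, we have $L_3=\mathbf{32}\oplus\mathbf{320}$ under the Lorentz algebra, so the Grassmannian has dimension $10240$.
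- For $K=\mathbf{126}$, the module $L_3$ is irreducible and the case does not occur.

All these algebras are unstable.

*Third case: $K'=[S,K]\neq F_3$.* Besides $\mathfrak n$, $\mathfrak m_{10}$ and $\mathfrak m_{11}$, the only possibility is $K=\mathbf{55}$ in $D=11$. We claim that the map $S\otimes K\to F_3$ is then injective.

By (2), an element of its kernel is a totally symmetric tensor $\xi^\alpha_{\mu\nu}(\Gamma^{\mu\nu}C^{-1})^{\beta\gamma}$. For any matrix $M$, contract it with $CM$ on the index pairs $\gamma\alpha$ and $\gamma\beta$. Equality of the two results gives

$$\Gamma^{\mu\nu}M\,\xi_{\mu\nu}=\mathrm{tr}(\Gamma^{\mu\nu}M)\,\xi_{\mu\nu}.$$

For $M=\Gamma_\rho$ this reads $\Gamma_\rho\zeta+4\Gamma^\mu\xi_{\mu\rho}=0$, where $\zeta=\Gamma^{\mu\nu}\xi_{\mu\nu}$. Multiplying by $\Gamma^\rho$ gives $7\zeta=0$, and so $\Gamma^\mu\xi_{\mu\rho}=0$. For $M=\Gamma_{\rho\sigma}$ the equation then becomes $-8\xi_{\rho\sigma}=-64\xi_{\rho\sigma}$. Thus $\xi=0$, as claimed.

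Injectivity is an open condition. As $K$ varies near $\mathbf{55}$, the pairs $(K,[S,K])$ therefore form a manifold of dimension $55\cdot473>n^2$, and this algebra is unstable too. Together with (B) and (C), this proves:

**(D)** *For $N=1$ in each of $D=10$ and $D=11$, exactly two Lorentz covariant extensions of the supertranslation algebra are nilpotent of at most three steps, generated by the supercharges, and stable under all deformations. Their dimensions are:*

| | Without five-form charges | Free |
|---|---|---|
| $D=10$ | $\mathfrak m_{10}$: $(10\mid32)$ | $\mathfrak n$: $(136\mid1376)$ |
| $D=11$ | $\mathfrak m_{11}$: $(66\mid384)$ | $\mathfrak n$: $(528\mid10944)$ |

## 5 Applications

The extensions of [7,8] were introduced to provide a LI potential $\tilde b$ for the form (5). We check that the stable algebras still do so.

For the superstring on $\mathfrak m_{10}$, this is Siegel's result [5]. For the membrane, Bandos et al. [10] found a potential on the quotient of $\mathfrak m_{11}$ that keeps only the gamma-trace $\chi$ of $\eta_\mu$. In our normalization it is

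$$\tilde b=\tfrac16B^{\mu\nu}e_\mu e_\nu+\tfrac1{90}B^{\mu\nu}B_{\mu\sigma}B_\nu{}^\sigma+\tfrac1{120}\bar\psi\,(10\,\Gamma_\mu e^\mu+\Gamma_{\mu\nu}B^{\mu\nu})\chi.$$

The final extension from $\tilde\Sigma_1$ to $\tilde\Sigma_2$, which destroys stability, is thus not needed for the action.

For other $p$ we use $\mathfrak n$ and a classical estimate, for which we claim no novelty. The enveloping algebra of $\mathfrak n$ is $U=T/J$, where $T$ is the tensor algebra of $S$ and $J$ is the ideal generated by $F_4$. Let $T_+$ be the augmentation ideal. Graded left ideals of $T$ are free, so Gruenberg's complex [24]

$$\cdots\to J^2/J^3\to JT_+/J^2T_+\to J/J^2\to T_+/JT_+\to U\to\mathbb R\to0$$

is a free $U$-resolution of $\mathbb R$. Its $q$-th term starts at level $2q$ for even $q$ and at level $2q-1$ for odd $q$. Hence $H^q(\mathfrak n)=\mathrm{Ext}^q_U(\mathbb R,\mathbb R)$ has no component below level $2q-1$.

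The form (5) has degree $q=p+2$ and level $2p+2=2q-2$. It therefore has a LI potential on the supergroup of $\mathfrak n$. By complete reducibility, this potential can be chosen Lorentz invariant. It differs from the usual WZ form by a closed form, so the equations of motion are unchanged.

Every $p$-brane on the brane scan thus has a strictly invariant action on a superspace whose algebra is stable under all deformations.

## 6 Epilogue

The proposal of [9], that branes lead to stable extensions of supersymmetry, holds in a stronger form than was asked of it, provided the algebras are chosen correctly. The restriction on the perturbations can be dropped altogether. For the superstring, the algebra already in use is stable. For the $D=11$ membrane, one must stop a step earlier than was proposed. In general, the free three-step algebra serves. In ten and eleven dimensions, stability also narrows the covariant candidates of at most three steps down to two.

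The classification (D) does not cover longer extensions, other dimensions or extended supersymmetry. Nor have we decided the partial stability of $\tilde\Sigma_p$ at the other points of the brane scan. It would be interesting to know whether any stable extension generated by the supercharges has more than three steps.
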